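\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Instantons, stable sheaves and subvarieties of negative twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $Z$ be the twistor space of a compact
quaternionic-K\"{a}hler manifold $M$ of dimension $4n\geq 8$ and negative
scalar curvature, and let $\Theta$ be its vertical tangent bundle. We prove
that every stable holomorphic vector bundle on $Z$, whatever its rank and Chern
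classes, is the pull-back of a unitary instanton on $M$, twisted by a power of
$\Theta^{1/2}$. The same holds for stable reflexive sheaves, away from finitely
many totally geodesic quaternionic submanifolds of $M$. Hence every torsion-free
coherent sheaf on $Z$ is filtered by twisted instantons, possibly singular. We
also prove that an irreducible subvariety of $Z$ of dimension at least two is
either horizontal or the twistor space of a totally geodesic quaternionic
submanifold. Both results come from one family of exact forms on $Z$.\\

{\bf Key words and phrases:} quaternionic-K\"{a}hler manifolds, twistor spaces,
instantons, stable sheaves, analytic subvarieties.

{\bf Mathematical Subject Classification:} 53C26, 53C28, 53C07, 32L05.

\section{Introduction}

A quaternionic-K\"{a}hler manifold is a Riemannian manifold $(M,g)$ of dimension
$4n\geq 8$ with a parallel bundle $Q$ of skew-symmetric endomorphisms, spanned
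near every point by a quaternionic triple of almost complex structures. The
metric $g$ is Einstein. In this paper $M$ is compact and connected, and its
scalar curvature is negative. The complex structures contained in $Q$ form a
complex manifold $Z$ of dimension $2n+1$, the twistor space of $M$. The fibers
of $\pi :Z\to M$ are rational curves, called twistor lines. We write $\Theta$
for the line bundle tangent to them and $\cH$ for the horizontal distribution,
which is a holomorphic contact structure. Compact smooth quotients of the period
domains with Hodge numbers $(2,n,2)$ are examples of such twistor spaces.

The manifold $Z$ is not K\"{a}hler, and the positive powers of $\Theta$ have no
holomorphic sections \cite{david}. We ask what holomorphic objects $Z$ does
carry. The geometry of $M$ supplies some. An instanton on $M$, i.e. a unitary
connection with $Q$-hermitian curvature, pulls back to a holomorphic bundle on
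$Z$, which can then be twisted by a power of $\Theta^{1/2}$. The twistor space
of a quaternionic submanifold of $M$ is a subvariety of $Z$.

Our main result, Theorem \ref{main} of Section \ref{ssheaves}, says that
\emph{every stable holomorphic vector bundle on $Z$ is a twisted instanton}. No
assumption is made on its Chern classes, on its restrictions to the twistor
lines, or on the existence of a real structure. The theorem also covers stable
reflexive sheaves, which are twisted instantons outside finitely many totally
geodesic quaternionic submanifolds. It shows that a sheaf is stable exactly when
it has no subsheaf of smaller positive rank, so the objects it describes depend
only on the complex structure of $Z$. Our second result is Theorem \ref{sub} of
Section \ref{ssub}: \emph{an irreducible subvariety of $Z$ of dimension at least
two is horizontal, or is the twistor space of a totally geodesic quaternionic
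submanifold}. Both theorems rest on the exact forms $\Psi_{m}$ of Section
\ref{sforms}. They are non-negative on complex $m$-planes (Proposition
\ref{wirt}), and $\Psi_{2n-1}$ satisfies a degenerate Hodge--Riemann relation
whose null space consists precisely of instanton curvatures (Proposition
\ref{hr}). In Section \ref{sappl} we deduce that every torsion-free sheaf on $Z$
is filtered by twisted instantons, that all stable bundles are rigid, and that
$Z$ has no holomorphic foliation when the holonomy of $g$ is $Sp(n)Sp(1)$.

Line bundles on these spaces are well understood. Following Gauduchon's work in
dimension four \cite{paul}, David \cite{david} classified the holomorphic
structures of $\Theta$ and proved vanishing theorems for their sections; see
also Pontecorvo \cite{ponte}. In the locally symmetric case $Z$ is a quotient of
a non-classical flag domain. Such quotients are neither K\"{a}hler nor algebraic
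\cite{ct,grt}, and they carry no non-zero closed positive $(1,1)$-current
\cite{ls}. Theorem \ref{sub} passes from divisors to all subvarieties other than
curves, and Theorem \ref{main} passes from rank one to arbitrary rank. In higher
rank, the Ward correspondence \cite{ms,nitta} describes only those bundles which
are assumed to be trivial on the twistor lines. Theorem \ref{main} can also be
seen as a holomorphic counterpart of Corlette's superrigidity theorem for flat
bundles \cite{corlette}.

Our method owes much to Verbitsky. On a hyper-K\"{a}hler manifold he proved that
subvarieties are quaternionic, and that stable bundles are instantons, provided
their characteristic classes are $Sp(1)$-invariant \cite{v1,v2}. We use his
Wirtinger inequality, and also the idea, from \cite{v3}, of integrating the
second Chern form against an exact form. The complex Hessian of the Hermitian
form of $Z$, which is our starting point, was computed in \cite{dlm}. What is
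new here is that negative curvature produces exact forms with the required
signs, so that no cohomological hypothesis is needed.

\section{Basic facts on twistor spaces and stable sheaves}\label{basic}

This section fixes our notation. We refer to \cite{alek,besse,salamon} for
quaternionic-K\"{a}hler geometry and to \cite{lt} for stability. We scale $g$ so
that $\mathrm{Scal}^{g}=-4n(n+2)$. All sheaves are coherent analytic, and a
subvariety is a closed analytic subset. A quaternionic submanifold of $M$ is an
immersed submanifold with $Q$-invariant tangent spaces; points are allowed. The
curvature of the Chern connection of a Hermitian holomorphic bundle $V$ is
denoted by $R^{V}$.

\subsection{Twistor theory}

\textbf{The structure equations:} On the bundle of admissible bases
$\{J_{1},J_{2},J_{3}\}$ of $Q$, consider the forms
$\omega_{a}=g(J_{a}\cdot ,\cdot )$ and the connection forms $\alpha_{a}$,
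defined by $D^{g}J_{a}=\alpha_{c}\otimes J_{b}-\alpha_{b}\otimes J_{c}$. Here
$D^{g}$ is the Levi-Civita connection and $(a,b,c)$ is a cyclic permutation of
$(1,2,3)$. With our scaling,
$$
d\omega_{a}=\alpha_{c}\wedge\omega_{b}-\alpha_{b}\wedge\omega_{c},\qquad
d\alpha_{a}+\alpha_{b}\wedge\alpha_{c}=\omega_{a}.
$$
Choose locally, for each $J\in Z$, an admissible basis with $J_{1}=J$. We obtain
the following forms on $Z$:
$$
\theta :=\alpha_{2}+i\alpha_{3},\qquad \sigma :=\omega_{2}+i\omega_{3},\qquad
h:=\omega_{1},\qquad v:=\tfrac{i}{2}\,\theta\wedge\bar{\theta}.
$$
The form $\theta$ has type $(1,0)$ and kernel $\cH$, and $\sigma$ has type
$(2,0)$. The real forms $h$, $v$ and $\sigma\wedge\bar{\sigma}$ are globally
defined, and $v$ gives area $4\pi$ to every twistor line $Z_{p}$. The structure
equations become
\begin{equation}\label{str}
d\theta =\sigma -i\alpha_{1}\wedge\theta ,\qquad
d\sigma =i\theta\wedge h-i\alpha_{1}\wedge\sigma ,\qquad
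d\alpha_{1}=h-v.
\end{equation}
In particular,
\begin{equation}\label{dv}
dv=dh=\frac{1}{2i}\left(\theta\wedge\bar{\sigma}-\bar{\theta}\wedge\sigma\right).
\end{equation}
The connection form of $\Theta$ in the frame $J_{2}$ is $i\alpha_{1}$, so that
$$
\kappa :=v-h=iR^{\Theta}.
$$
At any point there is a basis $e_{1},\dots ,e_{2n}$ of horizontal $(1,0)$-forms
such that
\begin{equation}\label{frame}
h=\sum_{a=1}^{2n}x_{a},\quad x_{a}:=\tfrac{i}{2}\,e_{a}\wedge\bar{e}_{a},\qquad
\sigma =\sum_{j=1}^{n}e_{2j-1}\wedge e_{2j}.
\end{equation}
We put $\vol :=h^{2n}/(2n)!$.\\

\textbf{The Hermitian metric of $Z$:} We endow $Z$ with the Hermitian form
$\omega :=v+h$, and we denote by $\Lambda$ the trace of a $(1,1)$-form with
respect to $\omega$. Since $\omega^{2n}=h^{2n}+2n\,v\wedge h^{2n-1}$, while
$v\wedge\theta =0$ and $h^{2n-1}\wedge\sigma =0$, relation (\ref{dv}) gives
$d\omega^{2n}=0$. Thus $\omega$ is balanced. Note that
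$\Lambda\kappa =1-2n<0$.\\

\textbf{Twisted instantons:} A $2$-form on $M$ is $Q$-hermitian if it is
invariant under all complex structures in $Q$. A $2$-form on $Z$ is {\it of
instanton type} if its value at each point is the pull-back of a $Q$-hermitian
form. Such a form has type $(1,1)$ and is annihilated by $\Lambda$. An {\it
instanton} is a Hermitian vector bundle $F$ over an open subset of $M$, with a
unitary connection whose curvature is $Q$-hermitian. The pulled back connection
makes $\pi^{*}F$ holomorphic.

Since $\Theta$ has degree two on the twistor lines, it has a square root over
every contractible open subset of $M$. Let $U\subset M$ be open. A Hermitian
holomorphic bundle $V$ on $\pi^{-1}(U)$ is a {\it twisted instanton of weight
$k\in\mathbb{Z}$} if, over every contractible open subset of $U$,
$$
V\cong\pi^{*}F\otimes\Theta^{k/2}
$$
for some instanton $F$. When $k$ is even, $F$ is defined on all of $U$. When $k$
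is odd it is defined up to sign, like the bundles ${\bf E}$ and ${\bf H}$ in the
decomposition $TM\otimes\mathbb{C}={\bf E}\otimes{\bf H}$. For example,
$\cH\cong\pi^{*}{\bf E}\otimes\Theta^{1/2}$ has weight one \cite{salamon}. The
next lemma is a form of the Ward correspondence \cite{ms,nitta}.

\begin{lem}\label{ward}
Let $V$ be a Hermitian holomorphic bundle on $\pi^{-1}(U)$. Then $V$ is a
twisted instanton if and only if $iR^{V}=c\kappa\,\Id +\xi$, where $c$ is a real
constant and $\xi$ is of instanton type. In this case the weight of $V$ is $2c$.
\end{lem}

\begin{proof}
The condition is clearly necessary. If it holds, then $V$ is projectively flat
on each twistor line, with $iR^{V}=cv\,\Id$. It is therefore a sum of copies of
one line bundle, of degree $k=\frac{1}{2\pi}\int_{Z_{p}}cv=2c$. The curvature of
$V\otimes\Theta^{-k/2}$ is $-i\xi$, and it is annihilated by vertical vectors.
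Since the twistor lines are simply connected, this bundle descends to $M$
together with its connection. The curvature of the descended connection is
$Q$-hermitian.
\end{proof}

\subsection{Stable sheaves}

The degree of a torsion-free sheaf $\cE$ on $Z$ is
$\deg\cE :=\int_{Z}iR^{\det\cE}\wedge\omega^{2n}$, and its slope is the degree
divided by the rank. Note that $\deg\Theta <0$. The sheaf $\cE$ is {\it stable}
if every subsheaf of smaller positive rank has smaller slope. It is {\it
irreducible} if it has no subsheaf of smaller positive rank. Irreducible sheaves
are obviously stable. A reflexive sheaf is locally free outside a subvariety of
codimension at least three, its singular set.

A metric on a holomorphic bundle $V$ is Hermite--Einstein if $\Lambda (iR^{V})$
is a constant multiple of the identity. On a stable bundle such a metric is
unique up to scale. A Hermite--Einstein bundle on $Z$ is an orthogonal sum of
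parallel stable subbundles \cite{lt}. We shall use the following existence
theorem, which holds for every Gauduchon metric on a compact complex manifold.
It is due to Li and Yau \cite{ly} for vector bundles. For reflexive sheaves it
extends the K\"{a}hler result of Bando and Siu \cite{bs}, and we quote it from
Pan \cite[Theorem C]{pan}.

\begin{thm}\label{he}
Let $\cE$ be a stable reflexive sheaf on $Z$, with singular set $S$. There
exist:

(i) a modification $f:\hat{Z}\to Z$, with $\hat{Z}$ smooth, which is an
isomorphism over $Z\setminus S$ and for which $f^{*}\cE /\mathrm{torsion}$ is a
vector bundle, together with a smooth metric $H_{0}$ on this bundle;

(ii) a Hermitian form $\hat{\omega}$ on $\hat{Z}$ and a quasi-plurisubharmonic
function $\varphi\leq -1$ on $Z$, smooth outside $S$, such that
$\hat{\omega}\leq\omega +i\partial\db\varphi$ on $Z\setminus S$;

(iii) a Hermite--Einstein metric $H=H_{0}e^{s}$ on $\cE |_{Z\setminus S}$, where
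the endomorphism $s$ is $H_{0}$-self-adjoint and $|s|\leq C|\varphi |$ for a
constant $C$.
\end{thm}

\section{A family of exact forms}\label{sforms}

For $2\leq m\leq 2n+1$ we define a real $(m,m)$-form on $Z$ by
$$
\Psi_{m}:=\left(\sigma\wedge\bar{\sigma}+2v\wedge h\right)\wedge (h-v)^{m-2}.
$$
Since $v\wedge v=0$,
\begin{equation}\label{psi}
\Psi_{m}=\sigma\wedge\bar{\sigma}\wedge h^{m-2}
+v\wedge\left( 2h^{m-1}-(m-2)\,\sigma\wedge\bar{\sigma}\wedge h^{m-3}\right) .
\end{equation}

\begin{lem}\label{exact}
The form $\Psi_{m}$ is exact.
\end{lem}

\begin{proof}
By (\ref{dv}), $2i\db v=\theta\wedge\bar{\sigma}$. We differentiate this using
(\ref{str}). The terms containing $\alpha_{1}$ cancel, and we get
$$
2i\partial\db v=d(\theta\wedge\bar{\sigma})
=\sigma\wedge\bar{\sigma}+i\theta\wedge\bar{\theta}\wedge h
=\sigma\wedge\bar{\sigma}+2v\wedge h.
$$
The remaining factor $(h-v)^{m-2}=(-\kappa )^{m-2}$ is closed.
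\end{proof}

\begin{prop}\label{wirt}
Let $T\subset T_{J}Z$ be a complex subspace of dimension $m\geq 2$. Then
$\Psi_{m}|_{T}\geq 0$. Equality holds exactly in the following two cases:

(i) $T\subset\cH_{J}$ and $\sigma |_{T}=0$;

(ii) $T=\Theta_{J}\oplus W$, where $W\subset\cH_{J}$ is a quaternionic subspace.
\end{prop}

\begin{proof}
Let $W\subset\cH_{J}$ be a complex subspace of dimension $l$, with volume form
$\vol_{W}$. In a suitable unitary coframe of $W$ we have
$\sigma |_{W}=\sum_{j\leq l/2}c_{j}\,e_{2j-1}\wedge e_{2j}$, with $c_{j}\geq 0$.
The $c_{j}$ are singular values of the composition of $J_{2}$ with the
orthogonal projection onto $W$. Hence $2\sum c_{j}^{2}\leq l$, with equality if
and only if $W$ is quaternionic. For $l\geq 2$,
\begin{equation}\label{ss}
\sigma\wedge\bar{\sigma}\wedge h^{l-2}|_{W}
=4(l-2)!\Big(\sum_{j}c_{j}^{2}\Big)\vol_{W}.
\end{equation}
Therefore, for every $l\geq 1$,
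\begin{equation}\label{w}
\left( 2h^{l}-(l-1)\,\sigma\wedge\bar{\sigma}\wedge h^{l-2}\right)|_{W}
=2(l-1)!\Big( l-2\sum_{j}c_{j}^{2}\Big)\vol_{W}\geq 0.
\end{equation}

We now restrict the two terms of (\ref{psi}) to $T$. The first one vanishes if
$T$ contains $\Theta_{J}$. Otherwise $T$ projects isomorphically onto a complex
subspace of $\cH_{J}$. By (\ref{ss}), the first term is then non-negative, and
it vanishes if and only if $\sigma |_{T}=0$.

The second term vanishes if $T\subset\cH_{J}$. Otherwise $W:=T\cap\cH_{J}$ has
dimension $m-1$. By (\ref{w}), the second term is then non-negative, and it
vanishes if and only if $W$ is quaternionic. In that case $\sigma |_{T}\neq 0$,
so the first term vanishes only if $T$ contains $\Theta_{J}$.
\end{proof}

We turn to the form $\Psi_{2n-1}$, which is defined because $n\geq 2$. A real
$(1,1)$-form at a point of $Z$ decomposes uniquely as
\begin{equation}\label{dec}
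\xi =av+\tfrac{i}{2}\left(\theta\wedge\bar{\beta}+\beta\wedge\bar{\theta}\right)
+\xi_{\cH},\qquad \xi_{\cH}=bh+\xi_{+}+\xi_{-}.
\end{equation}
Here $a,b\in\mathbb{R}$ and $\beta$ is a horizontal $(1,0)$-form. The forms
$\xi_{\pm}$ are horizontal and trace-free, $\xi_{+}$ changes sign under $J_{2}$,
and $\xi_{-}$ is invariant under $J_{2}$. Thus $\xi$ is of instanton type if and
only if $\xi =\xi_{-}$. Norms are chosen so that the $e_{a}$ and the $x_{a}$ in
(\ref{frame}) have length one.

\begin{prop}\label{hr}
With the notation of (\ref{dec}),
$$
\xi\wedge\xi\wedge\Psi_{2n-1}
=8(2n-3)!\left[ 2n(n-1)\,b(a+b)-(n-1)|\beta |^{2}-|\xi_{+}|^{2}\right]
v\wedge\vol .
$$
In particular, if $\Lambda\xi =0$ then $\xi\wedge\xi\wedge\Psi_{2n-1}\leq 0$,
with equality if and only if $\xi$ is of instanton type. Moreover,
$\xi_{-}\wedge\Psi_{2n-1}=0$.
\end{prop}

\begin{proof}
Write $\Psi_{2n-1}=A+v\wedge B$, where
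$$
A=\sigma\wedge\bar{\sigma}\wedge h^{2n-3},\qquad
B=2h^{2n-2}-(2n-3)\,\sigma\wedge\bar{\sigma}\wedge h^{2n-4}.
$$
The horizontal form $A$ is $Sp(n)$-invariant and has type $(2n-1,2n-1)$, so it
is a multiple of $h^{2n-1}$. Relation (\ref{ss}), with $W=\cH_{J}$, gives
$A=\frac{2}{2n-1}h^{2n-1}$. The part of $\xi\wedge\xi$ which is divisible by $v$
is $2v\wedge (a\xi_{\cH}-\frac{i}{2}\beta\wedge\bar{\beta})$. Hence
\begin{equation}\label{A}
\xi\wedge\xi\wedge A=8(2n-3)!\,(n-1)\left( 2n\,ab-|\beta |^{2}\right)
v\wedge\vol .
\end{equation}

Next, $\xi\wedge\xi\wedge v\wedge B=v\wedge\xi_{\cH}\wedge\xi_{\cH}\wedge B$. We
claim that
\begin{equation}\label{B}
\xi_{\cH}\wedge\xi_{\cH}\wedge B
=8(2n-3)!\left( 2n(n-1)b^{2}-|\xi_{+}|^{2}\right)\vol .
\end{equation}
Both sides are $Sp(n)$-invariant quadratic forms in $\xi_{\cH}$. The three
components $bh$, $\xi_{+}$, $\xi_{-}$ lie in pairwise non-isomorphic irreducible
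representations, namely the real forms of $\mathbb{C}$,
$\Lambda^{2}_{0}\mathbb{C}^{2n}$ and $S^{2}\mathbb{C}^{2n}$. Each of these
contains non-zero diagonal forms. By Schur's lemma it is enough to check
(\ref{B}) when $\xi_{\cH}=\sum\lambda_{a}x_{a}$. Put
$$
s_{j}:=\lambda_{2j-1}+\lambda_{2j},\qquad
p:=\sum_{j}\lambda_{2j-1}\lambda_{2j},\qquad q:=\sum_{j<l}s_{j}s_{l}.
$$
In a product of top degree with a polynomial in the $x_{a}$, the form
$\sigma\wedge\bar{\sigma}$ can be replaced by $4\sum_{j}x_{2j-1}\wedge x_{2j}$.
This gives
\begin{align*}
\xi_{\cH}^{2}\wedge h^{2n-2}&=2(2n-2)!\,(p+q)\,\vol ,\\
\xi_{\cH}^{2}\wedge\sigma\wedge\bar{\sigma}\wedge h^{2n-4}
&=8(2n-4)!\left( (n-1)p+(n-2)q\right)\vol ,
\end{align*}
and so $\xi_{\cH}^{2}\wedge B=8(2n-3)!\,q\,\vol$. Since $J_{2}$ maps $x_{2j-1}$
to $-x_{2j}$, we have
$bh+\xi_{+}=\frac{1}{2}\sum_{j}s_{j}(x_{2j-1}+x_{2j})$. Therefore
$\sum s_{j}=2nb$ and $\sum s_{j}^{2}=4nb^{2}+2|\xi_{+}|^{2}$. It follows that
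$q=2n(n-1)b^{2}-|\xi_{+}|^{2}$, which proves (\ref{B}).

The formula in the statement follows from (\ref{A}) and (\ref{B}). If
$\Lambda\xi =0$, then $a=-2nb$ and $b(a+b)=-(2n-1)b^{2}$. This gives the
inequality and its equality case. Finally, polarizing the formula shows that
$\xi_{-}\wedge\Psi_{2n-1}\wedge\eta =0$ for every $(1,1)$-form $\eta$, whence
$\xi_{-}\wedge\Psi_{2n-1}=0$.
\end{proof}

\section{Subvarieties of $Z$}\label{ssub}

A subvariety of $Z$ is {\it horizontal} if its tangent spaces at regular points
are contained in $\cH$. By (\ref{str}), $\sigma$ vanishes on such a subvariety.
Its dimension is therefore at most $n$, and $h=-\kappa$ restricts to a
K\"{a}hler form on it.

We recall two classical facts. A quaternionic submanifold of a
quaternionic-K\"{a}hler manifold is totally geodesic \cite{gray}. In a complete
real analytic Riemannian manifold, every germ of a totally geodesic submanifold
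extends to a complete, immersed, totally geodesic submanifold \cite{hermann}.
The second fact applies to $g$, which is analytic because it is Einstein.

\begin{thm}\label{sub}
Let $Y\subset Z$ be an irreducible subvariety of dimension $m\geq 2$. Then
either $Y$ is horizontal, or $m=2l+1$ and $Y=\pi^{-1}(\iota (N))$, where
$\iota :N\to M$ is a compact, connected, totally geodesic quaternionic
submanifold of dimension $4l$.
\end{thm}

\begin{proof}
By Lemma \ref{exact} and Stokes' theorem for analytic sets,
$\int_{Y}\Psi_{m}=0$. By Proposition \ref{wirt}, $\Psi_{m}$ vanishes on the
tangent space at every regular point of $Y$.

Suppose that $Y$ is not horizontal. On a non-empty open subset $Y'$ of its
regular part, the tangent spaces are then of the form $\Theta\oplus W$, with $W$
quaternionic. Thus $m=2l+1$, and $\pi |_{Y'}$ has constant rank $4l$. After
shrinking $Y'$, its image is a quaternionic submanifold $N_{0}$, and $Y'$ is
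open in $\pi^{-1}(N_{0})$. Since $N_{0}$ is totally geodesic, it extends to a
complete connected totally geodesic submanifold $\iota :N\to M$. We identify
points of $N$ which have the same tangent plane in $M$, so that distinct points
have distinct tangent planes. These planes are obtained from those of $N_{0}$ by
parallel transport, hence they are quaternionic.

The total space $Z_{N}$ of $\iota^{*}Z$ is therefore a connected complex
manifold of dimension $m$, and the natural map $\hat{\iota}:Z_{N}\to Z$ is a
holomorphic immersion. The analytic set $\hat{\iota}^{-1}(Y)$ has interior
points, so $\hat{\iota}(Z_{N})\subset Y$. A regular point $y$ of $Y$ has at most
one preimage, because $T_{y}Y$ determines the tangent plane of $N$. The preimage
of the singular set of $Y$ has measure zero. Hence the volume of $Z_{N}$ is at
most that of $Y$, and $N$ has finite volume.

Let $\rho$ be smaller than the injectivity radius of $M$. Then $\iota$ maps every
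ball of radius $\rho$ in $N$ isometrically onto the image under $\exp$ of a
linear $4l$-dimensional disc of radius $\rho$. Since $M$ is compact, the volumes
of these balls have a positive lower bound. Being complete and of finite volume,
$N$ is compact. Thus $\hat{\iota}(Z_{N})$ is an $m$-dimensional subvariety of
$Y$, and it equals $Y$.
\end{proof}

\textbf{Remark:} In particular, $Z$ has no irreducible subvariety of even
dimension greater than $n$; the case of divisors is the known one. If $M$ has no
proper compact quaternionic submanifold of positive dimension, then all proper
subvarieties of $Z$ have dimension at most $n$. For the period domains mentioned
in the Introduction, $\cH$ is the Griffiths distribution. Theorem \ref{sub} then
says that Griffiths transversality is automatic in dimension at least two,
except for twistor spaces of submanifolds. The restriction $m\geq 2$ is
necessary, because a general small deformation of a twistor line is neither
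vertical nor horizontal.

\section{Stable sheaves on $Z$}\label{ssheaves}

Let $\cE$ be a stable reflexive sheaf on $Z$. We keep the notation of Theorem
\ref{he}. Since $\Lambda\kappa$ is a non-zero constant, there is a real number
$c$ such that
\begin{equation}\label{xi}
\xi :=iR^{H}-c\kappa\,\Id\qquad\text{satisfies}\qquad\Lambda\xi =0.
\end{equation}
We also put $\xi_{0}:=iR^{H_{0}}-c\kappa\,\Id$. This form is smooth on
$\hat{Z}$, and $\tr (\xi_{0}\wedge\xi_{0})$ is closed.

The next lemma shows that the singularities of $\cE$ do not affect Chern--Weil
integrals of degree two. When $\cE$ is locally free it is the usual Chern--Weil
theorem, with $\chi_{\eps}=1$.

\begin{lem}\label{cw}
There are smooth functions $0\leq\chi_{\eps}\leq 1$, compactly supported in
$Z\setminus S$ and tending to $1$ pointwise on $Z\setminus S$ as $\eps\to 0$,
such that
$$
\lim_{\eps\to 0}\int_{Z}\chi_{\eps}\,\tr (\xi\wedge\xi )\wedge\Xi
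=\int_{\hat{Z}}\tr (\xi_{0}\wedge\xi_{0})\wedge f^{*}\Xi
$$
for every smooth closed $(2n-1,2n-1)$-form $\Xi$ on $Z$.
\end{lem}

\begin{proof}
We use the transgression formula of \cite{don} on $Z\setminus S$. Let
$H_{t}:=H_{0}e^{ts}$, let $\partial_{t}$ be the $(1,0)$-part of its Chern
connection, and let $\xi_{t}:=iR^{H_{t}}-c\kappa\,\Id$. Then
$\frac{d}{dt}\xi_{t}=i\db\partial_{t}s$. Since $s$ is $H_{t}$-self-adjoint, the
$(1,1)$-form $\Gamma_{t}:=i\,\tr (\partial_{t}s\wedge\db s)$ is non-negative.
The Leibniz rule and the Bianchi identity give, with $|s|^{2}=\tr (s^{2})$,
$$
\frac{d}{dt}\tr (s\xi_{t})=\Gamma_{t}-\tfrac{i}{2}\partial\db |s|^{2},\qquad
\frac{d}{dt}\tr (\xi_{t}\wedge\xi_{t})=-2i\partial\db\,\tr (s\xi_{t}).
$$
Put $\Gamma :=\int_{0}^{1}\Gamma_{t}\,dt$ and
$\Gamma':=\int_{0}^{1}(1-t)\Gamma_{t}\,dt$, so that $0\leq\Gamma'\leq\Gamma$.
Integrating in $t$ and using $\Lambda\xi_{1}=0$, we obtain
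\begin{align}
\Lambda\Gamma &=\tfrac{1}{2}\Lambda i\partial\db |s|^{2}-\Lambda\,\tr (s\xi_{0}),
\label{t1}\\
\tr (\xi\wedge\xi )-\tr (\xi_{0}\wedge\xi_{0})
&=-2i\partial\db\left(\tr (s\xi_{0})+\Gamma'\right) .\label{t2}
\end{align}

Let $r$ be the distance to $S$. Choose $\chi_{\eps}$ equal to $0$ where
$r\leq 2\eps$ and to $1$ where $r\geq 3\eps$. Choose also
$0\leq\rho_{\eps}\leq 1$, equal to $1$ where $2\eps\leq r\leq 3\eps$ and
supported where $\eps\leq r\leq 4\eps$. By smoothing $r$ at scale $\eps$, we can
arrange that both functions have second derivatives of size $O(\eps^{-2})$.

Fix $0<\delta <1$. Since $S$ has complex codimension at least three, the set
$\{ r\leq 4\eps\}$ has volume $O(\eps^{6})$. A quasi-plurisubharmonic function
belongs to $L^{q}$ for every finite $q$. This applies to $\varphi$ on $Z$ and to
$\varphi\circ f$ on $\hat{Z}$. H\"{o}lder's inequality gives
\begin{equation}\label{e1}
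\int_{\{ r\leq 4\eps\}}\varphi^{2}\,\omega^{2n+1}=O(\eps^{6-\delta}).
\end{equation}
Using part (ii) of Theorem \ref{he} and $d\omega^{2n}=0$, we deduce that
$$
\int\rho_{\eps}\,\hat{\omega}\wedge\omega^{2n}
\leq\int\rho_{\eps}\,\omega^{2n+1}
+\int\varphi\, i\partial\db\rho_{\eps}\wedge\omega^{2n}=O(\eps^{4-\delta}).
$$
The form $\hat{\omega}\wedge f^{*}\omega^{2n}$ is smooth on $\hat{Z}$, so
H\"{o}lder's inequality on $\hat{Z}$ yields
$\int\rho_{\eps}|\varphi |\,\hat{\omega}\wedge\omega^{2n}=O(\eps^{4-2\delta})$.
As $\xi_{0}$ is smooth on $\hat{Z}$, we have
$\pm\tr (s\xi_{0})\leq C|\varphi |\,\hat{\omega}$. Hence
\begin{equation}\label{e2}
\int\rho_{\eps}\,|\tr (s\xi_{0})|_{\omega}\,\omega^{2n+1}=O(\eps^{4-2\delta}).
\end{equation}
Now multiply (\ref{t1}) by $\rho_{\eps}\,\omega^{2n+1}$ and integrate by parts
twice. By (\ref{e1}), (\ref{e2}) and $0\leq\Gamma'\leq\Gamma$,
\begin{equation}\label{e3}
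\int\rho_{\eps}\,|\Gamma'|_{\omega}\,\omega^{2n+1}
\leq C\int\rho_{\eps}\,(\Lambda\Gamma )\,\omega^{2n+1}=O(\eps^{4-2\delta}).
\end{equation}

Finally, (\ref{t2}) gives
$$
\int\chi_{\eps}\left(\tr (\xi\wedge\xi )-\tr (\xi_{0}\wedge\xi_{0})\right)
\wedge\Xi
=-2\int i\partial\db\chi_{\eps}\wedge\left(\tr (s\xi_{0})+\Gamma'\right)\wedge\Xi .
$$
Since $\rho_{\eps}=1$ on the support of $\partial\db\chi_{\eps}$, relations
(\ref{e2}) and (\ref{e3}) show that the right hand side is
$O(\eps^{2-2\delta})$. We conclude by dominated convergence on $\hat{Z}$.
\end{proof}

\begin{prop}\label{type}
The form $\xi$ is of instanton type on $Z\setminus S$, and it is square
integrable.
\end{prop}

\begin{proof}
At a point, write $\xi =\sum\xi^{a}\otimes u_{a}$, where $\{ u_{a}\}$ is an
orthonormal basis of the $H$-self-adjoint endomorphisms. The $\xi^{a}$ are real
$(1,1)$-forms with $\Lambda\xi^{a}=0$, and
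$\tr (\xi\wedge\xi )=\sum\xi^{a}\wedge\xi^{a}$. By Proposition \ref{hr},
$$
\tr (\xi\wedge\xi )\wedge\Psi_{2n-1}\leq 0,
$$
with equality exactly where $\xi$ is of instanton type. Apply Lemma \ref{cw}
with $\Xi =\Psi_{2n-1}$. The limit is zero, because $\Psi_{2n-1}$ is exact and
$\tr (\xi_{0}\wedge\xi_{0})$ is closed. By Fatou's lemma, equality holds
everywhere.

Since $\xi$ is now horizontal and trace-free,
$$
\tr (\xi\wedge\xi )\wedge\kappa^{2n-1}
=(2n-1)\,v\wedge\tr (\xi\wedge\xi )\wedge h^{2n-2}
=-(2n-1)!\,|\xi |^{2}\,v\wedge\vol .
$$
Lemma \ref{cw} with $\Xi =\kappa^{2n-1}$ shows that $\xi$ is square integrable.
\end{proof}

\begin{prop}\label{sing}
We have $S=\pi^{-1}(M_{0})$, where $M_{0}$ is a finite union of compact totally
geodesic quaternionic submanifolds of codimension at least $8$. Over
$M\setminus M_{0}$, the bundle $(\cE ,H)$ is a twisted instanton.
\end{prop}

\begin{proof}
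Let $M_{0}:=\pi (S)$. This compact set has Hausdorff dimension at most $4n-4$,
so its complement $U$ is open and dense. By Proposition \ref{type} and Lemma
\ref{ward}, $\cE$ is a twisted instanton over $U$, of weight $k=2c$.

Suppose that a twistor line $Z_{p}$ is not contained in $S$. Choose a ball $U'$
around $p$ and a smooth section $\tau :U'\to Z\setminus S$ of $\pi$. On
$\pi^{-1}(U')$ consider $\mathcal{V}:=\cE\otimes\Theta^{-k/2}$, whose curvature
outside $S$ is $-i\xi$. The bundle $F:=\tau^{*}\mathcal{V}$, with the pulled
back connection, is an instanton on all of $U'$. Over $U\cap U'$, parallel
transport along the twistor lines defines a connection-preserving isomorphism
between $\pi^{*}F$ and $\mathcal{V}$. This isomorphism and its inverse are
holomorphic outside $\pi^{-1}(M_{0})$, a closed set of Hausdorff codimension at
least four. Such sets are removable for holomorphic functions \cite{shiffman},
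so both maps extend to $\pi^{-1}(U')\setminus S$. They then extend across $S$,
because the two sheaves are reflexive. Hence $\cE$ is locally free near $Z_{p}$.
This proves that $S=\pi^{-1}(M_{0})$.

Let $Y$ be an irreducible component of $S$. The twistor line through a point of
$Y$ which lies on no other component is contained in $Y$. So $Y$ is not
horizontal. It is either a twistor line or, by Theorem \ref{sub}, the twistor
space of a compact totally geodesic quaternionic submanifold. Its complex
codimension is even and at least three, hence at least four. The submanifold
therefore has real codimension at least $8$.
\end{proof}

We can now state our classification.

\begin{thm}\label{main}
Let $Z$ be the twistor space of a compact quaternionic-K\"{a}hler manifold $M$
of dimension $4n\geq 8$ and negative scalar curvature.

(i) The stable holomorphic vector bundles on $Z$ are precisely the twisted
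instantons whose connection is irreducible. The connection is determined by the
holomorphic bundle.

(ii) A stable reflexive sheaf on $Z$ is a twisted instanton, with square
integrable curvature, over the complement of finitely many compact totally
geodesic quaternionic submanifolds of $M$ of codimension at least $8$.

(iii) A reflexive sheaf on $Z$ is stable if and only if it is irreducible.
\end{thm}

\begin{proof}
Part (ii) is contained in Propositions \ref{type} and \ref{sing}. If $\cE$ is a
stable vector bundle, then $M_{0}$ is empty and $\cE$ is a twisted instanton on
all of $Z$. Its connection is irreducible, since a parallel subbundle would
split $\cE$ holomorphically. Conversely, a twisted instanton is
Hermite--Einstein by Lemma \ref{ward}, so it is stable when its connection is
irreducible. The uniqueness of the Hermite--Einstein metric completes the proof
of (i).

For (iii), let $\cE$ be a stable reflexive sheaf of rank $r$ and weight $k$. On
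a general twistor line it restricts to $\cO (k)^{\oplus r}$. By (i), the line
bundle $\det\cE$ is a twisted instanton, necessarily of weight $rk$. Since forms
of instanton type are trace-free, the slope of $\cE$ is $\frac{k}{2}\deg\Theta$.

Suppose that $\cE$ is not irreducible, and choose a subsheaf of minimal positive
rank. Its double dual $\cF\subset\cE$ is reflexive and irreducible, hence
stable, of some weight $k'$. The stability of $\cE$ and the inequality
$\deg\Theta <0$ give $k'>k$. But on a general twistor line the inclusion
$\cF\subset\cE$ induces a non-zero map $\cO (k')\to\cO (k)$. This is a
contradiction.
\end{proof}

\textbf{Remark:} The hypotheses on the dimension and on the scalar curvature are
both needed. Let $F$ be a flat line bundle with non-unitary holonomy, on a flat
quaternionic torus or on a compact oriented hyperbolic $4$-manifold with
$b_{1}>0$. The line bundle $\pi^{*}F$ determines the connection of $F$ through
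the Ward correspondence, so it is not a twisted instanton. The holomorphic
structures induced in \cite{david} by closed, non-exact quaternionic connections
arise from twists of this kind. In positive curvature, the tangent bundle of
$\mathbb{CP}^{2n+1}$ is stable and splits as
$\cO (2)\oplus\cO (1)^{\oplus 2n}$ on lines. We do not know whether the
singularities allowed in part (ii) ever occur.

\section{Filtrations, rigidity and foliations}\label{sappl}

Theorem \ref{main} describes the building blocks of all torsion-free sheaves on
$Z$.

\begin{cor}\label{filt}
Every torsion-free sheaf $\cE$ on $Z$ has a filtration
$0=\cE_{0}\subset\cE_{1}\subset\dots\subset\cE_{l}=\cE$ with torsion-free
quotients, whose double duals are twisted instantons as in Theorem \ref{main}
(ii), of weights $k_{1}\leq\dots\leq k_{l}$.

In particular, a holomorphic vector bundle $V$ of rank two is either a twisted
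instanton or an extension
$$
0\to L_{1}\to V\to L_{2}\otimes\mathcal{I}_{Y}\to 0,
$$
where $L_{1}$ and $L_{2}$ are twisted instantons of rank one, and the complex
subspace $Y$ is empty or supported on the twistor spaces of finitely many
totally geodesic quaternionic submanifolds of codimension four.
\end{cor}

\begin{proof}
Refine the Harder--Narasimhan filtration of $\cE$, which exists by
\cite{bruasse}, to a filtration with stable quotients. Their double duals are
stable, and their slopes $\frac{k_{j}}{2}\deg\Theta$ are non-increasing.

If $V$ has rank two and is not stable, it contains a saturated subsheaf $L_{1}$
of rank one, which is a line bundle. The zero scheme $Y$ of the inclusion is
empty or has pure dimension $2n-1>n$. Theorem \ref{sub} applies to its
components.
\end{proof}

\textbf{Remark:} Non-trivial extensions are plentiful. The curvature
$-\kappa$ of $\Theta^{-1}$ is non-degenerate, with exactly one negative
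eigenvalue. By the Andreotti--Grauert vanishing theorem and the Riemann--Roch
formula, $H^{1}(Z,\Theta^{-m})\neq 0$ for all large $m$.\\

The next corollary combines Theorem \ref{main} with a vanishing statement for
instantons. Vanishing theorems of this kind were obtained from Weitzenb\"{o}ck
formulas in \cite{horan,nn}. We include a proof, since it takes only a few lines
with Proposition \ref{hr}.

\begin{cor}\label{rigid}
Every stable holomorphic vector bundle $V$ on $Z$ satisfies
$H^{1}(Z,\mathrm{End}\,V)=0$. Hence all moduli spaces of stable bundles on $Z$
are discrete.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $\mathrm{End}\,V$ is the pull-back of an instanton on
$M$. Let $D$ be its connection and $R$ its curvature. Let $\beta$ be a
$\db$-harmonic $(0,1)$-form with values in $\mathrm{End}\,V$. Since $\omega$ is
balanced, $D\beta$ is a $(1,1)$-form with $\Lambda D\beta =0$. We have
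$$
d\langle\beta\wedge D\beta\rangle
=\langle D\beta\wedge D\beta\rangle -\langle\beta\wedge R\beta\rangle ,
$$
and $R\wedge\Psi_{2n-1}=0$ by Proposition \ref{hr}. Therefore
$\int_{Z}\langle D\beta\wedge D\beta\rangle\wedge\Psi_{2n-1}=0$. Applying
Proposition \ref{hr} to the real and imaginary parts of the components of
$D\beta$ in a unitary frame, we see that $D\beta$ is of instanton type.

On a twistor line, $\mathrm{End}\,V$ is flat and trivial, and $\beta$ restricts
to a closed $(0,1)$-form, which must vanish. Thus vertical vectors annihilate
both $\beta$ and $D\beta$, and $\beta$ is the pull-back of a $1$-form on $M$.
This form has type $(0,1)$ for both $J$ and $-J$, so it is zero.
\end{proof}

\begin{cor}\label{fol}
Suppose that the connection of ${\bf E}$ is irreducible, as it is when the
holonomy group of $g$ is $Sp(n)Sp(1)$. Then $\cH$ is the only saturated subsheaf
of $TZ$ other than $0$ and $TZ$. In particular, $Z$ has no non-trivial
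holomorphic foliation, even with singularities.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the bundle $\cH\cong\pi^{*}{\bf E}\otimes\Theta^{1/2}$ is
irreducible. Let $\cF\subset TZ$ be saturated, of rank between $1$ and $2n$.
Then $\cF\cap\cH$ has rank $2n$ or $0$. In the first case $\cF =\cH$.

In the second case $\cF$ is a line bundle which injects into
$TZ/\cH\cong\Theta$. This map is an isomorphism, because $Z$ has no divisors.
The normal bundle of a twistor line is $\cO (1)^{\oplus 2n}$, and it receives no
non-zero map from $\cO (2)$. Hence $\cF$ is tangent to the twistor lines, which
are then the leaves of a regular holomorphic foliation. But the normal bundle of
such a leaf is flat, a contradiction. The last claim follows because $\cH$ is
not integrable.
\end{proof}

\end{document}
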